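# Quantized topological magic response in spin chains and string-net states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological magic response is a combination of stabilizer Rényi entropies evaluated after a shallow non-Clifford circuit. It was proposed as a signature of symmetry-protected topological (SPT) order, but with single-qubit doping its value varies within a phase. We prove that it becomes quantized when the doping gates act on blocks of sites. For a normal matrix product state of qubits with protected edge modes of dimension $D_e$, the response is $\log_2[(D_e^2+3)/4]$. The error is exponentially small in the block size, uniformly in the length of the chain. The same value holds throughout the gapped phase when the blocks grow with the chain. For two-dimensional string-net states, one layer of gates of fixed size gives a response that converges to $2\log_2\mathcal D$, where $\mathcal D$ is the total quantum dimension. Both results follow from a mapping to a Potts model, which is disordered in one dimension and ordered in two.

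## I. Introduction

Suitable combinations of entanglement entropies cancel all local terms and leave a universal number. In two dimensions this number measures the total quantum dimension [1], and in SPT chains it counts edge states [2]. The corresponding question for nonstabilizerness, or magic, is harder. Many topological states have no magic at all, and the total stabilizer Rényi entropy (SRE) [3] need not distinguish neighbouring phases [4].

Nehra *et al.* [5] proposed to dope the state with non-Clifford gates first and then evaluate a topological SRE. After a layer of $T$ gates they obtained $2\log_2(4/3)$ for the cluster state and zero for the paramagnetic and ferromagnetic fixed points. Their numerics show that the SPT value drifts inside the phase. They asked whether magic can yield a topological invariant, and whether the construction extends to topological order.

In this work we answer both questions. We keep their observable and replace the $T$ gates by generic gates on blocks of sites. We obtain a universal response for all normal matrix product states (Theorem 1), for the gapped phases that contain them (Theorem 2), and for two-dimensional states of finite correlation range (Theorem 3).

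The mechanism is that a generic gate turns the Pauli sum on a block of qubits into a sum over four permutations of four replicas. These act as Potts spins, coupled by the entanglement between blocks. In a chain the spins at the two ends fluctuate freely and interact through the edge modes, which produces the new constant. In two dimensions the spins order, and only the topological entanglement entropy survives.

The closest quantization result is due to Rajabpour [6]. It concerns a boundary term of the index-$1/2$ SRE in free-fermion chains, whose one-channel value $\ln2$ is established numerically. Averages of the SRE over random gates on two or three parties were computed in Refs. [7,8], and the weight of one Potts bond already appears in Ref. [7]. The mutual SRE of adjacent intervals of a matrix product state is studied in Ref. [9]. Reference [10] treats a different notion, the magic that shallow circuits cannot remove from topological states. We borrow the use of permutation spins from random tensor networks [11], the replica symmetry of the Pauli sum from Ref. [12], and the blocking of matrix product states from Ref. [13].

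## II. Results

### A. Quantifying nonstabilizerness

Sites have prime dimension $d$, and $\log$ has base 2. For a region $K$ with reduced state $\rho_K$, the mixed-state SRE of order two is

$$
\tilde M^K=-\log\frac{Z_K}{d^{|K|}\operatorname{tr}\rho_K^2},\qquad Z_K=Z(\rho_K)=\sum_P|\operatorname{tr}\rho_KP|^4, \tag{1}
$$

where $P$ runs over the $d^{2|K|}$ Pauli strings on $K$. An open chain of $L$ sites is divided into consecutive quarters $A,B,D,C$. The topological SRE of Ref. [5] is

$$
M_{\rm topo}=\tilde M^{ABC}+\tilde M^B-\tilde M^{AB}-\tilde M^{BC}
=S_{\rm topo}-\log\frac{Z_{ABC}Z_B}{Z_{AB}Z_{BC}}. \tag{2}
$$

Here $S_{\rm topo}=S_{AB}+S_{BC}-S_B-S_{ABC}$, with $S_K=-\log\operatorname{tr}\rho_K^2$. If a unit cell contains several sites, all cuts are taken between unit cells.

We dope the state with Haar-random gates on blocks of $m$ sites. Like the $T$ gates of Ref. [5], these need not respect the symmetry. For qubits, random circuits of $O(m^2)$ Clifford and $T$ gates work equally well (see Methods). The results for chains involve the function

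$$
\mu(p)=\log\frac{p^{-2}+\nu-1}{\nu},\qquad
\nu=\begin{cases}4,&d=2,\\3,&d\text{ odd}.\end{cases} \tag{3}
$$

### B. Analytical results

#### 1. Uniform single-qubit doping

Some change of protocol is necessary. Take $L$ divisible by 8 and place singlets on the qubit pairs $(2,3),(4,5),\dots,(L-2,L-1)$ and $(L,1)$. With unit cells $(2j-1,2j)$, this is a fixed point of the Haldane phase, and $S_{\rm topo}=2$. It is a stabilizer state, and any layer $u^{\otimes L}$ changes it only by a phase. Its response to uniform single-qubit doping, including $T^{\otimes L}$, is therefore exactly zero.

#### 2. Matrix product states

Consider the states

$$
|\psi_X\rangle\propto\sum_{s_1,\dots,s_L}\operatorname{tr}(X\Gamma^{s_1}\cdots\Gamma^{s_L})\,|s_1\dots s_L\rangle,
$$

where the boundary matrix $X\neq0$ specifies the state of the edge modes. We assume that the tensor is normal [14]. After rescaling, this means that the powers of the map $O\mapsto\sum_s\Gamma^sO\Gamma^{s\dagger}$ converge exponentially to $O\mapsto r\operatorname{tr}(lO)$, with $l,r>0$ and $\operatorname{tr}(lr)=1$. The state $\omega$ of one edge and its purity $p$ are

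$$
Y=l^{1/2}Xr^{1/2},\qquad \omega=\frac{YY^\dagger}{\operatorname{tr}YY^\dagger},\qquad p=\operatorname{tr}\omega^2 .
$$

**Theorem 1.** *Let $\psi=\mathcal U\psi_X$, where $\mathcal U$ is any nearest-neighbour circuit of depth $t$ on the open chain. There are constants $\kappa,c,c'>0$, depending only on the tensor and $t$, with the following property. Let $\ell=\lceil\kappa m\rceil$ and $L\ge4(\ell+1)m$. Apply independent Haar-random gates to the first $\ell$ and last $\ell$ blocks of $m$ sites. Apply arbitrary unitaries to each of $B$, $D$ and the remaining parts $A'\subset A$ and $C'\subset C$. Then, with probability at least $1-c'e^{-cm}$,*

$$
|M_{\rm topo}-\mu(p)|\le c'e^{-cm}.
$$

The bound concerns individual realizations of the gates and is uniform in $L$ and $X$. For a given accuracy, only a bounded number of sites near each end must be doped. The bulk may be left alone or doped with $T$ gates.

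**Corollary.** *Let the tensor be invariant under an on-site unitary symmetry, and let $\psi_X$ be a symmetry eigenstate, with $L$ large. If the support of $\omega$ is an irreducible projective representation of dimension $D_e$, the limiting response is*

$$
\mu(p)=\log\frac{D_e^2+\nu-1}{\nu}. \tag{4}
$$

*In general, $\mu(p)$ is at least this value with $D_e$ the smallest dimension of a projective representation in the SPT class. In particular, it is positive in every nontrivial class.*

For a finite abelian symmetry, all irreducible representations in one class have the same dimension. Equation (4) then depends only on the phase. A trivial or pure symmetry-broken state without edge modes has $X$ of rank one, so $p=1$ and the response is zero.

As an example, the solvable tricritical family of Ref. [5] has $\Gamma^0=\left(\begin{smallmatrix}0&0\\1&1\end{smallmatrix}\right)$, $\Gamma^1=\left(\begin{smallmatrix}1&g\\0&0\end{smallmatrix}\right)$ and $X=\sigma^z$. For $g<0$ one has $r\propto\operatorname{diag}(|g|,1)$ and $l\propto\operatorname{diag}(1,|g|)$. Hence $p=1/2$, and the response is $\log(7/4)$ for every $g<0$.

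#### 3. The full gapped phase

Call $\mathcal U$ *quasi-local* if it is a bounded-time evolution on the open chain under interactions that decay faster than any power of their diameter, uniformly in $L$. Along a smooth path of finite-range Hamiltonians, a low-energy space isolated by a uniform gap is transported by such a unitary. This unitary commutes with the on-site symmetries of the path [15].

**Theorem 2.** *Let $\psi=\mathcal U\psi_X$ with $\mathcal U$ quasi-local. Let $L=4nm$, and apply independent Haar-random gates to all $4n$ blocks. For every $\zeta>0$ there is an $n_0$ such that, for each $n\ge n_0$,*

$$
\lim_{m\to\infty}\Pr\big[\,|M_{\rm topo}-\mu(p)|>\zeta\,\big]=0 .
$$

This covers the cluster Ising chain of Ref. [5], with cluster coupling $J$ and field $h$. For $|h|<|J|$, its four lowest states are isolated by a gap and connected to the cluster states. The symmetry eigenstates among them have response $\log(7/4)$ throughout this range. For $|h|>|J|$ the response is zero.

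#### 4. Topological order in two dimensions

Let $\psi$ be a pure state of finitely many qubits in the plane, and tile the plane with square blocks of side $b$. Distances are measured in the maximum norm. Let $ABC$ be a square of $3R\times3R$ blocks with the central $R\times R$ square removed. Its top and bottom strips of height $R$ are $A$ and $C$, and the two remaining squares form $B$. We define $M_{\rm topo}$ by Eq. (2).

We make three assumptions, with constants independent of $b$ and $R$.

* **(H1)** The density of qubits is bounded, none lies on a grid line, and each block of $ABC$ contains at least $c_0b^2$ qubits.
* **(H2)** $\rho_{KK'}=\rho_K\otimes\rho_{K'}$ whenever $\operatorname{dist}(K,K')>w$.
* **(H3)** Each side of a block of $ABC$ carries at least $c_0b$ *patches*. A patch consists of sets $E^-$ and $E^+$, one in each adjoining block, with $\|\rho_{E^-E^+}-\rho_{E^-}\otimes\rho_{E^+}\|_1\ge c_0$. Distinct patches are more than $w$ apart.

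**Theorem 3.** *There are constants $b_0,c,c'>0$, depending only on those in (H1)–(H3), with the following property. For $b\ge b_0$, each block has a set of admissible gates, determined by its reduced state, of Haar measure at least $1-c'e^{-cb^2}$. If every block of $ABC$ receives an admissible gate, then*

$$
|M_{\rm topo}-S_{\rm topo}|\le50R^2e^{-R}.
$$

If all blocks have the same reduced state, one random gate repeated on every block works for all $R$ with high probability. The error then vanishes as $R\to\infty$ at fixed block size.

String-net ground states [16] on a planar patch satisfy the assumptions. We store each edge label, encoded in qubits, at both endpoints of the edge. The two copies of a label cut by a grid line are perfectly correlated and not deterministic, which gives (H3).

For (H2), note that $\psi$ is the unique ground state of local commuting projectors. Let $\Pi_1$ be the product of those touching $K$, and $\Pi_2$ the product of the others. If no projector touches both $K$ and $K'$, then

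$$
\langle O_KO_{K'}\rangle=\langle\Pi_2O_KO_{K'}\Pi_1\rangle=\langle O_K\Pi_2\Pi_1O_{K'}\rangle=\langle O_K\rangle\langle O_{K'}\rangle .
$$

Block gates do not change $S_{\rm topo}$, which tends to $2\log\mathcal D$ for string-nets at every Rényi index [1,17]. The response therefore converges to $2\log\mathcal D$. For the toric code it rises from exactly 0 before doping to 2 after doping.

| Phase | $S_{\rm topo}$ | Limiting response |
|---|---|---|
| Trivial or pure symmetry-broken chain | 0 | 0 |
| Cluster or Haldane phase, qubits | 2 | $\log(7/4)$ |
| Haldane phase, spin 1 ($d=3$) | 2 | 1 |
| Qubit chain with edge dimension $D_e$ | $2\log D_e$ | $\log[(D_e^2+3)/4]$ |
| String-net in two dimensions | $2\log\mathcal D$ | $2\log\mathcal D$ |

## III. Discussion

Block doping makes the magic response a quantized quantity. In the limits of Theorems 1 and 2 it obeys

$$
2^{M_{\rm topo}}=\frac{2^{S_{\rm topo}}+\nu-1}{\nu},
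$$

whereas in two dimensions $M_{\rm topo}=S_{\rm topo}$. For qubit chains with $D_e$ a power of two, Eq. (4) equals the annealed SRE of a Haar-random state of dimension $D_e^2$ [3]. This is the dimension of the joint edge space.

The results have several limits. The invariant detects the edge dimension and does not determine the full cohomology class. Accidental edge entanglement also contributes, as it does to $S_{\rm topo}$. Superpositions of symmetry-broken states are not treated, and beyond matrix product states our proof for chains needs blocks that grow with $L$. In two dimensions the response inherits any spurious contribution to $S_{\rm topo}$ [18].

## IV. Methods

### A. Random block gates

On a block of dimension $q=d^m$, define

$$
W=\sum_PP\otimes P\otimes P^\dagger\otimes P^\dagger,\qquad W_U=U^{\dagger\otimes4}WU^{\otimes4}.
$$

These operators are Hermitian, and $Z(U\rho U^\dagger)=\operatorname{tr}(W_U\rho^{\otimes4})$ for Hermitian $\rho$. Let $\mathcal V$ consist of the replica permutations $e$, $(13)(24)$ and $(14)(23)$, together with $(12)(34)$ if $d=2$. Thus $|\mathcal V|=\nu$, and for qubits $\mathcal V$ is the Klein four-group. Put $\Sigma=\sum_{g\in\mathcal V}g$.

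We call $U$ *$\delta$-good* on a subspace with projector $\Pi$ if

$$
\Delta=\Pi^{\otimes4}(W_U-\Sigma)\Pi^{\otimes4}\quad\text{satisfies}\quad\|\Delta\|\le\delta .
$$

**Lemma 1.** *For Haar-random $U$, $\|\mathbb EW_U-\Sigma\|=O(1/q)$. On a fixed subspace of dimension $k$, the probability that $U$ is not $\delta$-good is $O(k^8/(q\delta^2))$. The implied constants are absolute.*

*Proof.* The average $\mathbb E\,W_U^{\otimes2}$ is the orthogonal projection of $W\otimes W$ onto the span of the permutations of eight replicas. Their Gram matrix is $q^8(\mathbb 1+O(1/q))$. Hence, in operator norm,

$$
\mathbb E\,W_U^{\otimes2}=\sum_{\sigma\in S_8}c_\sigma\sigma+O\big(\max_\sigma|c_\sigma|/q\big),\qquad c_\sigma=q^{-8}\operatorname{tr}[\sigma^{-1}(W\otimes W)].
$$

Label the Pauli strings in the two factors by $x,y\in\mathbb F_d^{2m}$. Each cycle of $\sigma$ contributes the trace of a string with label $\alpha x+\beta y$. This trace has modulus $q$ if the label vanishes and is zero otherwise. Let $\sigma$ have $N$ cycles, and let their vectors $(\alpha,\beta)\in\mathbb F_d^2$ span a space of dimension $\varrho$. Exactly $q^{4-2\varrho}$ pairs $(x,y)$ contribute, so $|c_\sigma|\le q^{N-4-2\varrho}$.

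Suppose that $\sigma$ has $f$ fixed points, lying in $s$ of the two quadruples of replicas. A fixed point has vector $(\pm1,0)$ or $(0,\pm1)$, so $s\le\varrho$. Therefore

$$
N\le4+f/2\le4+2s\le4+2\varrho .
$$

Equality requires three conditions: all nontrivial cycles are transpositions, each quadruple is fixed pointwise or has no fixed point, and $\varrho=s$. The last condition forces every transposition to stay within one quadruple and have vector zero. This means $\sigma\in\mathcal V\times\mathcal V$, and direct evaluation then gives $c_\sigma=1$. All other permutations have $|c_\sigma|\le1/q$.

It follows that $\mathbb E\,W_U^{\otimes2}=\Sigma\otimes\Sigma+O(1/q)$. Since $\operatorname{tr}W_U=q^4$ and $\operatorname{tr}\Sigma=q^4+O(q^2)$, a normalized partial trace gives the first claim. Hence $\|\mathbb E(W_U-\Sigma)^{\otimes2}\|=O(1/q)$. If $\mathsf F$ exchanges the two quadruples, then

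$$
\mathbb E\|\Delta\|^2\le\mathbb E\operatorname{tr}\Delta^2=\operatorname{tr}\big[\mathbb E(W_U-\Sigma)^{\otimes2}\,\Pi^{\otimes8}\mathsf F\big]=O(k^8/q).
$$

Markov's inequality gives the second claim. ∎

Only eighth moments enter, and $\|W\|\le q^2$. The lemma therefore also holds for an approximate unitary 8-design with diamond-norm error $q^{-5}$. For qubits, random circuits of $O(m^2)$ nearest-neighbour Clifford and $T^{\pm1}$ gates form such a design [19].

### B. Valence-bond form

Partition the chain into intervals, called cells, and give each cell two virtual legs. Place a unit vector $\phi_c$ on the two legs at each cut $c$. Place one more, $\phi_0$, on the two outermost legs. A *valence-bond form of accuracy $\epsilon$* is a representation

$$
\psi\propto\Big(\bigotimes_jJ_j\Big)\Big(\phi_0\otimes\bigotimes_c\phi_c\Big),\qquad\|J_j^\dagger J_j-\mathbb 1\|\le\epsilon, \tag{5}
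$$

where $J_j$ maps the legs of cell $j$ to its sites. The purity of a bond is the purity of either of its legs.

**Lemma 2.** *Let every cell have at least $m>2w$ sites. Let $u_j$ be a unitary on cell $j$, and let $v_c$ be a unitary on the window of $w$ sites on each side of cut $c$. Then $(\bigotimes u_j)(\bigotimes v_c)\psi_X$ has a valence-bond form of accuracy $O(e^{-(m-2w)/\xi})$ in which $\phi_0$ has purity $p$. The legs have dimension at most $\chi_0d^w$, where $\chi_0$ is the bond dimension of the tensor. The constant $\xi$ and the implied constant depend only on the tensor.*

*Proof.* Write $\Gamma^{\mathbf s}$ for the product of matrices along an interval. On the part of each cell outside the windows, define

$$
J|a,a'\rangle=\sum_{\mathbf s}(r^{-1/2}\Gamma^{\mathbf s}l^{-1/2})_{aa'}|\mathbf s\rangle .
$$

Normality says that $J^\dagger J\to\mathbb 1$ exponentially in the length of this part. To each window assign the vector with coefficients $(l^{1/2}\Gamma^{\mathbf s}r^{1/2})_{aa'}$, whose squared norm is $\operatorname{tr}(lr)=1$. Give $\phi_0$ coefficients proportional to $Y$. Contracting these objects reproduces $\psi_X$.

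Now apply $v_c$ to each window vector and split it at the cut. This defines $\phi_c$, with the sites of the window counted as part of the legs. Finally, extend each $J$ by the identity on those sites and multiply by $u_j$. ∎

### C. The Potts chain

**Proposition.** *Take as cells the first $\ell$ blocks, $A'$, $B$, $D$, $C'$ and the last $\ell$ blocks. Let $\psi$ have the form (5), with legs of dimension at most $\chi$ and with $\phi_0$ of purity $p$. Let the bonds between consecutive blocks have purity at least $p_*$. Apply to each block a gate $U_j$ that is $\delta$-good on the range of $J_j$, and apply any unitary to each other cell. Put*

$$
\mathcal E=(1-p_*^2)^{\ell-1}+\chi^4\,25^\ell(\delta+\epsilon).
$$

*If $\mathcal E$ is below an absolute constant, then $M_{\rm topo}=\mu(p)+O(\mathcal E)$, with an absolute implied constant.*

*Proof.* Absorb the unitaries on $A',B,D,C'$ into their maps $J_j$. Equation (2) does not depend on the normalization of $\psi$.

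*Step 1: tracing out cells.* Expanding $\rho$ in Pauli strings and applying Parseval's identity gives

$$
Z(\rho)=\sum_P[\operatorname{tr}(\rho P\rho P^\dagger)]^2 .
$$

Thus $0\le\rho\le\rho'$ implies $Z(\rho)\le Z(\rho')$. The purity is monotone in the same sense.

Let $\sigma_K$ be the reduced state of the bonds on the legs of $K$. Let $\rho^0_K$ be its image under the maps and gates in $K$. Equation (5) gives

$$
(1-\epsilon)^{2\ell+4}\rho_K^0\le\rho_K\le(1+\epsilon)^{2\ell+4}\rho_K^0 .
$$

We may therefore replace every $\rho_K$ by $\rho_K^0$, at a cost $O(\ell\epsilon)$ in Eq. (2).

Up to a factor $1+O(\ell\epsilon)$, the purity of $\rho^0_K$ equals $\operatorname{tr}\sigma_K^2$. This is the product of the purities of the bonds leaving $K$. All bonds except $\phi_0$ cancel in $S_{\rm topo}$, so

$$
S_{\rm topo}=-2\log p+O(\ell\epsilon). \tag{6}
$$

No bond joins $B$ to $C$, so now $Z_{BC}=Z_BZ_C$. It remains to compute $Z_{ABC}/(Z_{AB}Z_C)$.

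*Step 2: summing over the bulk.* Before the block maps are applied, the inner leg of block $\ell$ and the sites of $A'B$ carry a positive operator $\tau$, which is a tensor factor of the state. For a Pauli string $P$ on $A'B$, let $O_P=\operatorname{tr}_{A'B}(P\tau)$. Define

$$
\Theta=\sum_PO_P\otimes O_P\otimes O_P^\dagger\otimes O_P^\dagger,\qquad a(g)=\operatorname{tr}(g\Theta).
$$

Then $a(e)=\sum_P|\operatorname{tr}O_P|^4\ge0$. For every other $g\in\mathcal V$,

$$
a(g)=a_*:=\sum_P(\operatorname{tr}O_P^\dagger O_P)^2>0 .
$$

For $g=(12)(34)$ this uses that $O_P$ is Hermitian when $d=2$. Since $\|O\|_1^2\le\chi\operatorname{tr}O^\dagger O$, we have

$$
\|\Theta\|_1\le\chi^2a_* . \tag{7}
$$

This bound holds whatever gates were applied in the bulk. Define $\Theta'$, $a'$ and $a_*'$ in the same way from $C'$.

Let $\Phi$ be the density matrix of $\phi_0$ and of the bonds between blocks. With $\hat W_j=J_j^{\dagger\otimes4}W_{U_j}J_j^{\otimes4}$,

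$$
Z_{ABC}=\operatorname{tr}\Big[\Big(\bigotimes_j\hat W_j\Big)\big(\Phi^{\otimes4}\otimes\Theta\otimes\Theta'\big)\Big]. \tag{8}
$$

The formulas for $Z_{AB}$ and $Z_C$ keep only the left or right half, with $\phi_0$ replaced by its marginal.

*Step 3: Potts weights.* First replace each $\hat W_j$ by $\Sigma$. A bond of purity $p'$ between permutations $g$ and $h$ contributes

$$
k_{p'}(g,h)=\begin{cases}1,&g=h,\\p'^2,&g\ne h,\end{cases}
$$

because $g^{-1}h$ is a product of two disjoint transpositions when $g\neq h$. Let $p_1,\dots,p_{\ell-1}$ be the purities between the left blocks. Put $y=k_{p_1}\cdots k_{p_{\ell-1}}a$, and define $y'$ likewise on the right. The three sums become

$$
Z_{ABC}\simeq\sum_{g,h}k_p(g,h)\,y(g)y'(h),\qquad
Z_{AB}\simeq\sum_gk_p(g,e)\,y(g),\qquad
Z_C\simeq\sum_hk_p(e,h)\,y'(h). \tag{9}
$$

All terms are nonnegative. Keeping one configuration in which all spins equal some $g\ne e$ shows that the right-hand sides are at least $a_*a_*'$, $p^2a_*$ and $p^2a_*'$, respectively.

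By hypothesis $\|\hat W_j-\Sigma\|=O(\delta+\epsilon)$, and $\|\Sigma\|\le4$. The replacement therefore changes a product of at most $2\ell$ factors by $O(25^\ell(\delta+\epsilon))$ in norm. By Eq. (7) and $p\ge1/\chi$, each relation in Eq. (9) has relative error $O(\chi^425^\ell(\delta+\epsilon))$.

*Step 4: the end spins.* The matrix $k_{p'}$ has eigenvalue $1+(\nu-1)p'^2$ on constant vectors and $1-p'^2$ on their orthogonal complement. All entries of $k_{p_1}\cdots k_{p_{\ell-1}}$ therefore agree up to a factor $1+O((1-p_*^2)^{\ell-1})$. Since $a$ and $a'$ are nonnegative, $y$ and $y'$ are constant to the same relative accuracy. Equation (9) gives

$$
\frac{Z_{ABC}}{Z_{AB}Z_C}=\frac{\nu}{1+(\nu-1)p^2}\,\big(1+O(\mathcal E)\big).
$$

Together with Eqs. (2) and (6), this proves the claim. ∎

### D. Proof of Theorem 1 and the Corollary

Delete from $\mathcal U$ the gates that cross cuts between cells, and call the result $\bigotimes u_j$. For large $m$, the unitary $(\bigotimes u_j)^\dagger\mathcal U$ is a product of unitaries supported within distance $t$ of the cuts. Lemma 2 thus applies with $w=t$, giving $\chi=\chi_0d^t$ and $\epsilon=O(e^{-m/\xi})$.

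Take $p_*=1/\chi$ and $\delta=q^{-1/4}$. Each $J_j$ has rank at most $\chi^2$. By Lemma 1, all $2\ell$ gates are $\delta$-good except with probability $O(\ell\chi^{16}q^{-1/2})$. For sufficiently small $\kappa$, both terms of $\mathcal E$ decay exponentially in $m$. The Proposition gives Theorem 1 for large $m$, and increasing $c'$ covers the remaining values. ∎

For the Corollary, choose the gauge $r=\mathbb 1$. The symmetry acts on the virtual space by a unitary projective representation $\Omega_\alpha$ that commutes with $l$ [14]. Up to a phase, it sends $\psi_X$ to the state with boundary matrix $\Omega_\alpha X\Omega_\alpha^\dagger$. For large $L$ the state determines $X$ up to a scalar, so an eigenstate has $\Omega_\alpha X\Omega_\alpha^\dagger\propto X$.

Hence $\omega$ commutes with every $\Omega_\alpha$, and its eigenspaces are projective representations in the SPT class. If its support is irreducible, Schur's lemma gives $p=1/D_e$. In general, $p$ is at most the largest eigenvalue of $\omega$, which is at most the inverse of the smallest dimension in the class. Since $\mu$ is decreasing, the Corollary follows. ∎

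## Appendix A: Proof of Theorem 2

*Approximation by a circuit.* We use the standard decomposition of Ref. [20]. For a partition into $N$ cells longer than $2w$, there are unitaries as in Lemma 2 with

$$
\Big\|\mathcal U-\Big(\bigotimes u_j\Big)\Big(\bigotimes v_c\Big)\Big\|\le N\eta(w), \tag{A1}
$$

where $\eta(w)\to0$ as $w\to\infty$, independently of $L$ and the partition.

To obtain this, let $\bigotimes u_j$ be the evolution with all terms crossing a cut deleted. The unitary $(\bigotimes u_j)^\dagger\mathcal U$ is generated by the deleted terms in the interaction picture. Assign each such term to one cut that it crosses. By the Lieb–Robinson bound [15], the sum assigned to a cut is approximated by a Hermitian operator on its window, with a uniform error that vanishes as $w\to\infty$. The windows are disjoint, so Duhamel's formula gives Eq. (A1).

Use the cells of the Proposition with $\ell=n-1$. Let $\psi'$ be the resulting approximation to $\psi$, so that

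$$
\|\psi-\psi'\|\le\eta':=(2n+2)\eta(w).
$$

At fixed $n$ and $w$, Lemma 2 gives a valence-bond form of $\psi'$ with $\chi$ fixed and $\epsilon\to0$ as $m\to\infty$.

*A uniform bound on purities.* Fix $w_0$ with $2\eta(w_0)\le1/2$, and apply Eq. (A1) to a single cut. This places $\psi$ within $1/2$ of a unit vector of Schmidt rank at most $k_0=\chi_0^2d^{2w_0}$. The $k_0$ largest Schmidt weights of $\psi$ thus sum to at least $49/64$, and its purity across the cut is at least $1/(2k_0)$.

The purity of $\psi'$ across the same cut differs by at most $4\eta'$. By Step 1 of the Proposition, it equals $p\,p_c(1+O(n\epsilon))$, where $p_c$ is the purity of $\phi_c$. Hence, for large $w$ and then large $m$, every bond has purity at least $p_*=1/(4k_0)$. This constant is independent of $n$ and $w$.

Choose $n_0$ so that the term $(1-p_*^2)^{n-2}$ in the Proposition is small enough for it to apply and contributes less than $\zeta/4$. Take $\delta=q^{-1/4}$. By Lemma 1 and the Proposition, for fixed $n\ge n_0$ and fixed large $w$,

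$$
\Pr\big[\,|M_{\rm topo}(\psi')-\mu(p)|>\zeta/2\,\big]\to0\qquad(m\to\infty).
$$

*Comparison with $\psi$.* Each region in Eq. (2) cuts at most four bonds, so its purity in $\psi'$ is at least $p_*^4/2$ for large $m$. For small $\eta'$, the values of $S_{\rm topo}$ in the two states therefore differ by $O(\eta'/p_*^4)$.

Next, $Z^{1/4}$ is a norm on Hermitian operators, and it is at least 1 on normalized states. If $U$ is the product of the gates in $K$, the logarithms of the two doped values of $Z_K$ therefore differ by $O\big(Z(U(\rho_K-\rho_K')U^\dagger)^{1/4}\big)$. By independence and Lemma 1, for large $m$,

$$
\mathbb E\,Z\big(U(\rho_K-\rho_K')U^\dagger\big)\le\|\rho_K-\rho_K'\|_1^4\prod_{j\in K}\|\mathbb EW_{U_j}\|\le5^{3n}(2\eta')^4 .
$$

At fixed $n$, Markov's inequality shows that $\Pr[\,|M_{\rm topo}(\psi)-M_{\rm topo}(\psi')|>\zeta/2\,]$ can be made arbitrarily small by choosing $w$ large, uniformly for large $m$. This proves the theorem. ∎

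## Appendix B: Proof of Theorem 3

*Admissible gates.* Consider a block $K$, and let $K'$ consist of the qubits farther than $w$ from it. By (H2), $\operatorname{rank}\rho_K\le\operatorname{rank}\rho_{KK'}$. Since $\psi$ is pure, the latter equals the rank of the reduced state on the collar between $K$ and $K'$. By (H1) this is $2^{O(b)}$, whereas $q\ge2^{c_0b^2}$.

Call a gate admissible if it is $\delta$-good on the support of $\rho_K$, where $\delta$ is a small constant fixed below. Lemma 1 gives the stated measure. We assume $b>3w$ throughout.

*Exact replica symmetry.* For one qubit, $W=(\mathbb 1+\sigma_z^{\otimes4})(\mathbb 1+\sigma_x^{\otimes4})$. Its range is spanned by the vectors $|x\rangle+|\bar x\rangle$, where $x\in\{0,1\}^4$ has even weight and $\bar x$ is its complement. Every $g\in\mathcal V$ fixes these vectors. Thus $\Sigma W_U=4W_U$ on any block, and so $\Sigma_j\Delta_j=4\Delta_j$.

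Put $\Psi=\psi^{\otimes4}$. The support projectors of the blocks fix $\Psi$ and commute with $\mathcal V$. Therefore

$$
Z_K=\langle\Psi|\prod_{j\in K}\Sigma_j\Big(1+\frac{\Delta_j}4\Big)|\Psi\rangle
=\sum_g\sum_{Q\subset K}4^{-|Q|}\langle\Psi|\Delta_Q\,g|\Psi\rangle . \tag{B1}
$$

Here $g$ assigns an element of $\mathcal V$ to each block and equals $e$ outside $K$. The set $Q$ consists of *marked* blocks, and $\Delta_Q=\prod_{j\in Q}\Delta_j$.

*Polymers.* A *wall* is a grid edge between blocks with $g_i\ne g_j$, labelled by $g_ig_j$. The labels meeting at any grid vertex multiply to $e$. Regard walls and marked blocks as closed sets, and group them into connected components. These are the *polymers*, and $|\gamma|$ denotes the number of walls and marked blocks in $\gamma$.

The walls of $\gamma$ determine a unique configuration $g^\gamma$ equal to $e$ far away, and $g=\prod_\gamma g^\gamma$. Distinct polymers are at least $b$ apart. If $Q_\gamma$ is the set of marked blocks of $\gamma$, define the real weight

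$$
z(\gamma)=4^{-|Q_\gamma|}\langle\Psi|\Delta_{Q_\gamma}g^\gamma|\Psi\rangle .
$$

*Factorization.* We show that each term of Eq. (B1) equals $\prod_\gamma z(\gamma)$. Let $N_\gamma$ be the set of qubits within distance $w$ of $\gamma$. Outside $N_\gamma$, qubits with different values of $g^\gamma$ are more than $w$ apart. By (H2), the reduced state of $\Psi$ there is a product over the sets on which $g^\gamma$ is constant. It is therefore invariant under $g^\gamma$. By the unitary equivalence of purifications, $g^\gamma\Psi=O_\gamma\Psi$ for a unitary $O_\gamma$ on the replicas of $N_\gamma$.

For any other polymer $\gamma'$, the configuration $g^{\gamma'}$ is constant on $N_\gamma$. Moving it past $O_\gamma$ therefore conjugates $O_\gamma$ by a global replica permutation. Such a permutation fixes $\Psi$ and commutes with $g^\gamma$. The conjugated operator thus has the same support and still sends $\Psi$ to $g^\gamma\Psi$.

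By induction, $g\Psi=\prod_\gamma O'_\gamma\Psi$, with $O'_\gamma$ supported on $N_\gamma$ and $O'_\gamma\Psi=g^\gamma\Psi$. The sets $N_\gamma$ are more than $w$ apart, so (H2) factorizes the expectation as claimed.

*Decay of the weights.* Suppose that $n'$ walls of $\gamma$ are not sides of its marked blocks, and let $E$ be the union of their patches. The operator $\Delta_{Q_\gamma}$ acts outside $E$. With $F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$, Uhlmann's theorem gives

$$
|z(\gamma)|\le\delta^{|Q_\gamma|}\,F\big(\rho_E^{\otimes4},\,g^\gamma\rho_E^{\otimes4}g^\gamma\big).
$$

By (H2), the fidelity factorizes over patches. Each element of $\mathcal V$ other than $e$ moves every replica. On a patch, the first replica of the permuted state is therefore $\rho_{E^-}\otimes\rho_{E^+}$. Monotonicity of the fidelity, the Fuchs–van de Graaf inequality and (H3) bound each factor by $f=(1-c_0^2/4)^{1/2}<1$.

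At most $4|Q_\gamma|$ walls were omitted. With $\theta=\max(\delta^{1/5},f^{c_0b})<1$, we obtain

$$
|z(\gamma)|\le\theta^{5|Q_\gamma|+n'}\le\theta^{|\gamma|}.
$$

*Cluster expansion.* The number of polymers of size $n$ meeting a given edge or block is at most $c_1^n$, with $c_1$ absolute. Choose $\delta$ small and $b_0$ large enough that, for every $\gamma$,

$$
\sum_{\gamma':\,\gamma'\cap\gamma\ne\emptyset}|z(\gamma')|\,e^{2|\gamma'|}\le|\gamma| .
$$

Let $\Xi_K$ be the sum of $\prod z(\gamma)$ over families of disjoint polymers in the closure of $K$. A *cluster* $\mathcal C$ is a set of polymers with connected union, and its size is $\|\mathcal C\|=\sum_{\gamma\in\mathcal C}|\gamma|$. Under the condition above, the Kotecký–Preiss theorem [21] states that

$$
\ln\Xi_K=\sum_{\mathcal C\text{ in the closure of }K}\varphi(\mathcal C),\qquad
\sum_{\mathcal C\text{ meeting }\gamma}|\varphi(\mathcal C)|\,e^{\|\mathcal C\|}\le|\gamma| .
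$$

Here $\varphi(\mathcal C)$ is real and depends only on the polymers in $\mathcal C$ and their weights. Taking $\gamma$ to be each of the $8R^2$ single marked blocks gives

$$
\sum_{\|\mathcal C\|\ge R}|\varphi(\mathcal C)|\le8R^2e^{-R}. \tag{B2}
$$

*Cancellation.* For $K=B,AB,BC$, the complement of $K$ is connected. Every family of disjoint polymers in its closure then occurs in Eq. (B1), so $Z_K=\Xi_K$.

For the annulus, we must also require $\prod_\gamma g^\gamma=e$ in the hole. Imposing this with the four characters $\lambda$ of $\mathcal V$ gives

$$
Z_{ABC}=\frac14\sum_\lambda\Xi^\lambda_{ABC},
$$

where $\Xi^\lambda_{ABC}$ has weights $z(\gamma)\lambda(g^\gamma|_{\rm hole})$. These weights satisfy the same bounds. They differ from $z(\gamma)$ only for polymers surrounding the hole, which have size at least $R$. Equation (B2) therefore gives

$$
|\ln Z_{ABC}-\ln\Xi_{ABC}|\le16R^2e^{-R}.
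$$

A cluster of size less than $R$ cannot meet both $A$ and $C$. If it misses $C$, it contributes equally to $ABC$ and $AB$, and equally to $BC$ and $B$. The case in which it misses $A$ is symmetric. Such clusters cancel in $\ln[\Xi_{ABC}\Xi_B/(\Xi_{AB}\Xi_{BC})]$.

The remaining clusters have coefficients of modulus at most 2, so they contribute at most $16R^2e^{-R}$. By Eq. (2),

$$
|M_{\rm topo}-S_{\rm topo}|\le\frac{32}{\ln2}\,R^2e^{-R}\le50R^2e^{-R}. \qquad ∎
$$
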